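\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Ad}{{\mathbb A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Ku}{{\mathcal K}}
\newcommand{\Wh}{{\mathcal W}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\KK}{{\mathbf K}}
\newcommand{\mm}{\underline{m}}
\newcommand{\nn}{\underline{n}}
\newcommand{\dw}{\dot w}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\red}{\mathrm{red}}

\title[Sums of Kloosterman sums over function fields]{The
Linnik--Selberg problem for reductive groups over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

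\section*{Introduction}

Linnik \cite{Li} and Selberg \cite{Se} conjectured that the classical
Kloosterman sums cancel as much as possible when they are summed over
the modulus:
$$\sum_{c\le X}\frac{S(m,n;c)}{c}\ll X^{\eps}.$$
Over $\Z$ this is open; Kuznetsov \cite{Ku} obtained the exponent
$1/6+\eps$ (see \cite{ST} for the dependence on $m$ and $n$). Over
function fields it is a theorem of Cogdell and Piatetski-Shapiro
\cite{CPS}, who deduced it from Drinfeld's proof of the Ramanujan
conjecture for $GL_2$. In this paper we treat the same problem for
groups of arbitrary rank.

A split reductive group $G$ of semisimple rank $r$ has Kloosterman sums
$S(m,n;c)$ attached to the longest element of its Weyl group
\cite{BFG,St,DR}. Here $m$, $n$ and $c$ are $r$--tuples. Non-trivial
bounds for a single sum have been studied extensively, see e.g.\
\cite{St,BM,CCLY}. Much less is known about sums over $c$. For
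$SL_3(\Z)$, Buttcane \cite{Bu} found cancellation in smoothly weighted
sums in the range where each of the two moduli is at least the square
root of the other. As far as we know, square root cancellation has not
been established for any simple group of rank greater than one, over
any global field.

We prove square root cancellation over $\Fq[t]$ throughout the
analogue of Buttcane's range. For example, let $G=GL_{r+1}$, and set
$|c_i|=q^{\deg c_i}$ and $c_0=c_{r+1}=1$. Then, for every $q$ and $r$,
\begin{equation}\label{intro}
\sum_c\frac{S(m,n;c)}{|c_1\cdots c_r|}\ \ll_{q,r,\eps}\
\prod_{i=1}^r\big(X_i\,|m_in_i|\big)^{\eps},
\end{equation}
where $c$ runs over the tuples of monic polynomials such that
$$|c_i|\le X_i,\qquad |c_i|^2\ge |c_{i-1}\,c_{i+1}\,m_{r+1-i}\,n_i|,
\qquad i=1,\dots,r.$$
The same estimate holds for congruence subgroups of level prime to $m$
and $n$, with a constant that does not depend on the level. It also
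holds for moduli in an invertible residue class, with polynomial
dependence on the modulus of the class.

The corresponding results hold for the other classical types when $q$
is odd, and for $G_2$. For $F_4$, $E_6$, $E_7$ and $E_8$ we obtain the
estimate at squarefree level, for odd $q$, after summing over the
leading coefficients of the moduli. Our arithmetic input is the
Ramanujan conjecture for generic cusp forms. It is due to L.~Lafforgue
\cite{La} for $GL_n$ and to Lomel\'\i\ \cite{Lo1} for the classical
groups. For the exceptional groups, and only for them, we rely on the
preprint \cite{OA}.

We do not prove square root cancellation for moduli far outside the
above range: there our estimate loses a factor that is exponential in
the distance to the range. For $r=1$ and fixed $m,n$ only finitely many
moduli are excluded, but for $r>1$ this is a real restriction.

Precise statements and an outline of the argument are given in
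Sect.~\ref{overview}.

\section{Background and overview}\label{overview}

\ssec{Kloosterman sums}

\sssec{}
Let $A=\Fq[t]$ and $F=\Fq(t)$. Let $G$ be a split connected reductive
group over $\Fq$ whose center $Z$ is a torus. Fix a Borel subgroup
$B=TU$ and a pinning. Let $\alpha_1,\dots,\alpha_r$ be the simple
roots, and $u\mapsto u_i$ the corresponding homomorphisms
$U\to{\mathbb G}_a$. Let $\dw\in G(\Fq)$ represent the longest element
$w_0$ of the Weyl group, and define $i^*$ by
$\alpha_{i^*}=-w_0(\alpha_i)$.

Fix a non-trivial character $e_0:\Fq\to\CC^\times$. For
$y\in\Fq((t^{-1}))$ let $e(y)$ be the value of $e_0$ on the coefficient
of $t^{-1}$ in $y$. For a tuple $m=(m_1,\dots,m_r)$ of non-zero
polynomials put
$$e_m(u)=e\Big(\sum_i m_iu_i\Big),\qquad |m|=\prod_i q^{\deg m_i},
\qquad \check m=\prod_i\alpha_i^\vee(m_i)\in T(F).$$

\sssec{\bf Definition.}
Let $N\in A$ be non-zero, and let $\omega:G(A/N)\to\CC$ be a function
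invariant under $U(A/N)$ on both sides. For $x\in T(F)$ set
$$S_\omega(m,n;x)=\sum_{\gamma=u\dw xu'}\omega(\gamma\bmod N)\,
e_m(u)\,e_n(u'),$$
where $\gamma$ runs over the finite set
$U(A)\backslash\big(G(A)\cap U(F)\dw xU(F)\big)/U(A)$.

\medskip

The sum is empty unless $x=\zeta\check c$, with $\zeta\in T(\Fq)$ and
$c$ a tuple of monic polynomials (Lemma~\ref{support}). For $N=1$,
$\omega=1$ and $x=\check c$ we obtain the sum $S(m,n;c)$ of the
Introduction. For $GL_{r+1}$ the $c_i$ are, up to constants, the lower
left minors of $\gamma$.

\sssec{}\label{weights}
Give $G(A/N)$ its probability Haar measure. We measure $\omega$ by its
Fourier algebra norm
$$\|\omega\|_*=\inf\{\|\omega_1\|_2\|\omega_2\|_2\ :\
\omega=\omega_1*\omega_2\},$$
where $\omega_1,\omega_2$ are arbitrary functions on $G(A/N)$. There
are two main examples.

\begin{itemize}
\item Let $\omega$ be a character of a subgroup $H\supset U(A/N)$,
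trivial on $U(A/N)$ and extended by zero. Then $S_\omega$ is the
Kloosterman sum of a congruence subgroup with nebentypus. Since
$\omega=\vol(H)^{-1}\omega*\omega$, we have $\|\omega\|_*\le1$.

\item Let $\omega$ be the characteristic function of
$U(A/N)\,\dw a\,U(A/N)$, where $a\in T(A/N)$. Then
$S_\omega(m,n;\check c)$ equals $S(m,n;c)$ if $c$ is prime to $N$ and
$\check c\equiv a$, and is zero otherwise. When $[G,G]$ is simply
connected, this selects an arbitrary invertible residue class of $c$.
Taking for $\omega_2$ the unit of convolution gives
$\|\omega\|_*\le q^{\deg N\cdot\dim G/2}$.
\end{itemize}

\ssec{The main results}

\sssec{The Linnik range.}\label{range}
We identify $\beta\in\Z_{\ge0}^r$ with $\sum\beta_i\alpha_i^\vee$, and
put $|\beta|=\sum\beta_i$. The notation $\sum_{\deg c=\beta}$ means the
sum over the $q^{|\beta|}$ tuples of monic polynomials with $\deg
c_i=\beta_i$. Given $m,n,\beta$, define an additive function $\lambda$
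on the root lattice by
$$\lambda(\alpha_i)=\langle\alpha_i,\beta\rangle-\deg m_{i^*}-\deg n_i.$$
The {\em defect} of $(m,n,\beta)$ is the least integer $k\ge0$ such
that $\lambda(\alpha)\ge-k$ for all positive roots $\alpha$. We say
that $(m,n,\beta)$ is in the {\em Linnik range} if $k=0$. For
$GL_{r+1}$ this is the condition in \eqref{intro}.

\sssec{The Ramanujan property.}
A {\em cuspidal pair} $(M,\sigma)$ consists of a standard Levi subgroup
$M$, possibly equal to $G$, and an irreducible space $\sigma$ of cusp
forms on $M$ with unitary central character. It is {\em generic} if
the Whittaker integral against some non-degenerate character is not
identically zero on $\sigma$. Consider the following property of $G$.

\medskip
\noindent{\bf (R)} {\em For every generic cuspidal pair $(M,\sigma)$,
all local components of $\sigma$ are tempered.}

\sssec{\bf Proposition.}\label{known}
{\em Property {\rm (R)} holds for $GL_n$ and $G_2$. If $q$ is odd, it
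holds for $SO_{2n+1}$, $GSp_{2n}$ and $GSO_{2n}$.}

\medskip

This is a reformulation of the results of \cite{La,Lo1,OA}; see
Sect.~\ref{proofknown}. For these groups the next theorem, which is our
main result, is therefore unconditional.

\begin{thmm}\label{main}
Suppose that $G$ has property {\rm (R)}. Let $m,n$ be tuples of
non-zero polynomials prime to $N$, and let $k$ be the defect of
$(m,n,\beta)$. Then for every $\eps>0$
$$\Big|\sum_{\deg c=\beta}S_\omega(m,n;\check c)\Big|\ \le\
C\,\|\omega\|_*\;q^{3k\dim G}\;\big(|m||n|\big)^{\eps}\,
q^{(1+\eps)|\beta|},$$
where $C$ depends only on $G$, $q$ and $\eps$.
\end{thmm}

Dividing by $q^{|\beta|}$ and summing over those $\beta$ in a box that
have $k=0$ gives \eqref{intro}. Note that a bound of Weil strength,
$|c|^{1/2+\eps}$, for each individual sum would only give the exponent
$3/2+\eps$ in place of $1+\eps$.

\sssec{}
For the remaining exceptional groups, the results just quoted do not
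cover all central characters of the Levi subgroups. They do suffice at
Iwahori level.

\begin{thmm}\label{exc}
Let $G$ be any split adjoint group, $q$ odd, $N$ squarefree, and
$\omega$ invariant under $B(A/N)$ on both sides. Suppose that $m,n$ are
prime to $N$ and that $\lambda(\alpha_i)\ge4$ for all $i$. Then
$$\sum_{\zeta\in T(\Fq)}\ \sum_{\deg c=\beta}S_\omega(m,n;\zeta\check c)
\ \ll_{G,q,N,\omega,\eps}\ \big(|m||n|\big)^{\eps}\,q^{(1+\eps)|\beta|}.$$
\end{thmm}

\ssec{The Kuznetsov distribution}

\sssec{}
In this subsection and in Sects.~\ref{poincare} and \ref{tempered}, $F$
may be any global function field over $\Fq$. Let $\Ad$ be its ring of
ad\`eles, $\KK=\prod_vG(\OO_v)$ and $[U]=U(F)\backslash U(\Ad)$. Fix a
non-trivial character $\psi$ of $F\backslash\Ad$, and put
$\chi(u)=\psi(\sum u_i)$. For $f\in C_c^\infty(G(\Ad))$ define
$$\Ku(f)=\int_{[U]}\int_{[U]}\ \sum_{\gamma\in G(F)}f(u^{-1}\gamma u')\,
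\chi(u)^{-1}\chi(u')\,du\,du'.$$
Let $\|f\|_\red$ be the norm of the operator of convolution with $f$ on
$L^2(G(\Ad))$.

\begin{thmm}\label{kuz}
Suppose that $G$ has property {\rm (R)} over $F$. There is a constant
$C$, depending only on $G$ and $F$, such that
$$|\Ku(h_1*f*h_2)|\le C\,\|h_1\|_2\,\|f\|_\red\,\|h_2\|_2$$
for all $f\in C_c^\infty(G(\Ad))$ and $h_1,h_2\in C^\infty(\KK)$.
\end{thmm}

\sssec{}
As in the rank one arguments of \cite{Se,CPS}, the left hand side is a
matrix coefficient between two Poincar\'e series. In higher rank a
spectral expansion of it would involve the residual spectrum of all
Levi subgroups. We avoid this expansion. Instead we pair a Poincar\'e
series with pseudo-Eisenstein series, and bound the growth of the
pairing under the powers of one Hecke operator. Only Whittaker
coefficients of cuspidal Eisenstein series appear. By Shahidi's formula
and (R), these have no poles in the positive chamber, so the contour can
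be moved up to the unitary axis without producing residues. The passage
from powers of an operator to its norm follows the spectral radius
argument of \cite{CHH}.

To deduce Theorem~\ref{main} we write the sum over $c$ exactly as a
value of $\Ku$, using a test function at infinity supported in the big
Bruhat cell. The uniformity in $m$ and $n$ comes from the
Casselman--Shalika formula, in the form given in \cite{FGKV,FGV}.

\ssec{Contents}

Sect.~\ref{poincare} introduces the Poincar\'e series, and
Sect.~\ref{tempered} proves Theorem~\ref{kuz}. The local test functions
are constructed in Sect.~\ref{local} and are used in
Sect.~\ref{proofmain} to prove Theorem~\ref{main}.
Sect.~\ref{ramanujan} proves Proposition~\ref{known} and
Theorem~\ref{exc}.

\ssec{Notation and conventions}\label{notation}

For a place $v$ we write $K_v=G(\OO_v)$, and $q_v$ for the order of the
residue field. Haar measures give volume $1$ to $K_v$ and $U(\OO_v)$;
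adelic groups carry the product measures. For $b\in T(F_v)$ put
$\delta_v(b)=\prod_{\alpha>0}|\alpha(b)|_v$, so that
$d(bub^{-1})=\delta_v(b)\,du$. For a compact open subgroup $K$ put
$e_K=\vol(K)^{-1}\one_K$. We write $f^\vee(g)=f(g^{-1})$ and
$f^*=\overline{f^\vee}$.

The notation $\|f\|_\red$ is also used for the local groups. This norm
is multiplicative in tensor products and invariant under translations,
and $0\le f\le f'$ implies $\|f\|_\red\le\|f'\|_\red$. We use the
following standard facts \cite{CHH,Wa}.

\begin{itemize}
\item[(a)] Tempered representations are weakly contained in the regular
representation, and unitary parabolic induction preserves temperedness.
Hence, if $\pi$ is unitarily induced from a representation that is
tempered at every place, then $\|\pi(f)\|\le\|f\|_\red$ for all $f\in
C_c^\infty(G(\Ad))$.

\item[(b)] For $b\in T(F_v)$ we have
$\|\one_{K_vbK_v}\|_\red\le\vol(K_vbK_v)\,\Xi(b)$, where $\Xi$ is
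Harish-Chandra's function. There is an integer $d$, depending only on
$G$, such that
$$\Xi(b)\ll\delta_v(b)^{-1/2}\big(1+\ell(b)\big)^d,\qquad
\ell(b)=\max_\alpha\big|\log_{q_v}|\alpha(b)|_v\big|.$$
(The usual statement concerns the Weyl conjugate of $b$ at which
$\delta_v$ is largest, and implies this one.)
\end{itemize}

\section{Poincar\'e series}\label{poincare}

\ssec{The automorphic quotient}

\sssec{}\label{lattice}
Let $\deg:G(\Ad)\to\operatorname{Hom}(X^*(G),\Z)$ be the degree
homomorphism. It is trivial on $G(F)$, on $U(\Ad)$ and on compact
subgroups. Choose a subgroup $\Lambda\subset Z(\Ad)$ that is mapped
isomorphically by $\deg$ onto a subgroup of finite index, and set
$$X=G(F)\Lambda\backslash G(\Ad).$$
If $G$ is adjoint, then $\Lambda=1$. Let $R$ be the right regular
representation on $L^2(X)$. The operator $R(f)$ has the kernel
$$k_f(x,y)=\sum_{\gamma\in G(F)\Lambda}f(x^{-1}\gamma y).$$

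The support of $f$ has finite image under $\deg$. After replacing
$\Lambda$ by a subgroup of finite index, we may assume that this image
contains no non-zero element of $\deg\Lambda$. We then call $\Lambda$
{\em adapted} to $f$. In that case
\begin{equation}\label{kernel}
\Ku(f)=\int_{[U]}\int_{[U]}k_f(u,u')\,\chi(u)^{-1}\chi(u')\,du\,du'.
\end{equation}

\ssec{The basic identity}

\sssec{}
For a locally constant function $\varphi$ on $X$ put
$\Wh(\varphi)=\int_{[U]}\varphi(u)\chi(u)^{-1}du$. For $h\in
C_c^\infty(G(\Ad))$ define the {\em Poincar\'e series}
$$P_h(y)=\int_{[U]}\overline{k_h(u,y)}\,\chi(u)\,du.$$
Since $[U]$ is compact, $P_h\in C_c^\infty(X)$. By construction,
\begin{equation}\label{reproduce}
\langle\varphi,P_h\rangle=\Wh(R(h)\varphi),\qquad\varphi\in L^2(X).
\end{equation}

\sssec{\bf Lemma.}\label{basic}
{\em {\rm (1)} If $\Lambda$ is adapted to $h_1*f*h_2$, then
$$\Ku(h_1*f*h_2)=\langle R(f)P_{h_2^*},P_{h_1}\rangle.$$

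{\rm (2)} If $h$ is supported in $\KK$, then $\|P_h\|\le C_0\|h\|_2$,
where $C_0$ depends only on $G$ and $F$.}

\sssec{Proof.}
We have $\overline{k_{h^*}(u,y)}=k_h(y,u)$, so
$P_{h_2^*}(y)=\int_{[U]}k_{h_2}(y,u')\chi(u')\,du'$. By \eqref{kernel},
$\Ku(h_1*f*h_2)=\Wh\big(R(h_1)R(f)P_{h_2^*}\big)$. Now (1) follows from
\eqref{reproduce}.

For (2), let $u\in U(\Ad)$. As $\deg$ is injective on $\Lambda$, the
fibers of the map $\KK\to X$, $\kappa\mapsto u\kappa$, have cardinality
$a(u)=|G(F)\cap u\KK u^{-1}|$. The Cauchy--Schwarz inequality gives
$$|R(h)\varphi(u)|\le a(u)^{1/2}\,\|h\|_2\,\|\varphi\|.$$
The function $a$ is locally constant on the compact space $[U]$ and
does not depend on $\Lambda$. It remains to apply \eqref{reproduce}.
\qed

\section{Proof of Theorem~\ref{kuz}}\label{tempered}

\ssec{Eisenstein series}

\sssec{}
Let $(M,\sigma)$ be a cuspidal pair whose central character is trivial
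on $\Lambda$, and let $MV$ be the standard parabolic subgroup with Levi
factor $M$. Let ${\mathfrak a}^*=X^*(M/Z)\otimes{\mathbb R}$. Denote by
${\mathcal C}\subset{\mathfrak a}^*$ the open cone on which
$\alpha^\vee$ is positive for every root $\alpha$ of $V$.

For $s\in{\mathfrak a}^*_\CC$ let $I_s$ be the representation obtained
by normalized induction from the twist of $\sigma$ by $s$. Restriction
to $\KK$ realizes all the $I_s$ on one pre-Hilbert space $I$, and $I_s$
is unitary for $\re s=0$. The Eisenstein series $E(\phi,s)$, $\phi\in
I$, converges absolutely when $\re s$ is sufficiently deep in
${\mathcal C}$. Because $F$ is a function field, all these objects are
periodic in $s$ under a lattice in $i{\mathfrak a}^*$. Thus each set
$\re s=s_0$ may be regarded as a compact torus.

\sssec{}\label{pseudo}
A {\em pseudo-Eisenstein series} is a function
$$\theta=\int_{\re s=s_0}E(\phi(s),s)\,ds.$$
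Here $s_0\in{\mathcal C}$ lies in the domain of absolute convergence,
and $\phi$ is a finite sum of periodic exponentials in $s$ with
coefficients in $I$. For $M=G$ this means simply that
$\theta\in\sigma$.

As the cuspidal pair varies, these functions span a dense subspace of
$L^2(X)$. This is \cite[II.1.12]{MW}, applied to each character of the
compact group $Z(F)\Lambda\backslash Z(\Ad)$.

\sssec{\bf Lemma.}\label{holo}
{\em If $(M,\sigma)$ is not generic, then $\Wh(E(\phi,s))=0$. If it is
generic and $\sigma$ is tempered at almost all places, then
$s\mapsto\Wh(E(\phi,s))$ extends holomorphically to $\re s\in{\mathcal
C}$.}

\sssec{Proof.}
For $M=G$ there is nothing to prove. Otherwise we use the standard
computation of this coefficient; see \cite{Sh}, and \cite{Lo2} for
function fields. On unfolding, only the open Bruhat cell contributes.
The result is the Jacquet integral of a Whittaker coefficient of
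$\sigma$, which proves the first assertion.

In the generic case we may assume that $\phi$ is a pure tensor. For a
large enough finite set of places $\Sigma$, the Casselman--Shalika
formula gives
$$\Wh(E(\phi,s))=\prod_{v\in\Sigma}J_v(\phi_v,s)\cdot
\prod_{v\notin\Sigma}\ \prod_{\alpha}
\big(1-z_{v,\alpha}\,q_v^{-1-\langle s,\alpha^\vee\rangle}\big).$$
Here $\alpha$ runs over the roots of $V$, the number $z_{v,\alpha}$ is
the value of $\alpha^\vee$ on the Satake parameter of $\sigma_v$, and
the $J_v$ are the local Jacquet integrals. The $J_v$ are entire by
\cite[\S2]{CS}. We may enlarge $\Sigma$ so that $|z_{v,\alpha}|=1$ for
$v\notin\Sigma$. Then the infinite product converges absolutely and
locally uniformly for $\re s\in{\mathcal C}$. \qed

\ssec{Temperedness of Poincar\'e series}

\sssec{\bf Lemma.}\label{moments}
{\em Let $L$ be a bounded positive operator on a Hilbert space, $P$ a
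vector, and $\varrho\ge0$. Suppose that
$$\limsup_{l\to\infty}|\langle L^l\theta,P\rangle|^{1/l}\le\varrho$$
for all $\theta$ in a set with dense span. Then $\langle
LP,P\rangle\le\varrho\|P\|^2$.}

\sssec{Proof.}
Let $\Pi$ be the spectral measure of $L$. The Cauchy transform of the
complex measure $\langle\Pi(\cdot)\theta,P\rangle$ equals
$\sum_{l\ge0}z^{-l-1}\langle L^l\theta,P\rangle$ for large $z$. It
therefore extends holomorphically to $|z|>\varrho$. By the Stieltjes
inversion formula, the measure vanishes on $(\varrho,\infty)$. Thus
$\Pi((\varrho,\infty))P$ is orthogonal to every $\theta$, and so it is
zero. \qed

\sssec{\bf Proposition.}\label{temp}
{\em Let $h\in C_c^\infty(G(\Ad))$ be right invariant under a compact
open subgroup $K$. Suppose that $\sigma$ is tempered at every place for
each generic cuspidal pair $(M,\sigma)$ such that $I_0$ has a non-zero
$K$--fixed vector. Then
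$$\|R(f)P_h\|\le\|f\|_\red\,\|P_h\|\qquad\text{for all }
f\in C_c^\infty(G(\Ad)).$$}

\sssec{Proof.}
Put $g=f^**f$ and $\varrho=\|f\|_\red^2$. By Sect.~\ref{pseudo}, it
suffices to check the hypothesis of Lemma~\ref{moments} for $L=R(g)$,
$P=P_h$ and a pseudo-Eisenstein series $\theta$. Formula
\eqref{reproduce} gives
\begin{equation}\label{contour}
\langle R(g)^l\theta,P_h\rangle=\int_{\re s=s_0}
\Wh\Big(E\big(I_s(h)I_s(g)^l\phi(s),s\big)\Big)\,ds.
\end{equation}

If the pair is not generic, this is zero by Lemma~\ref{holo}. The
dimension of the space of $K$--fixed vectors in $I_s$ does not depend
on $s$, because the twisting characters are trivial on compact
subgroups. If this dimension is zero, then $I_s(h)=I_s(h)I_s(e_K)=0$.
We may therefore assume that $\sigma$ is tempered at every place.

Choose an open subgroup $K'\subset\KK$ under which $h$ and $g$ are
bi-invariant and which fixes all $\phi(s)$. The operators in
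\eqref{contour} act on the finite-dimensional space $I^{K'}$ and are
holomorphic and periodic in $s$. By Lemma~\ref{holo} and Cauchy's
theorem, we may replace $s_0$ by $\eta s_0$ for any $\eta>0$.

By Sect.~\ref{notation}(a), $\|I_s(g)\|\le\varrho$ for $\re s=0$. Let
$\eps>0$. By continuity and compactness there is $\eta>0$ such that
$I_s(g)$ has norm at most $\varrho+\eps$ on $I^{K'}$ whenever $\re
s=\eta s_0$. On this compact torus the vector $\phi(s)$, the operator
$I_s(h)$ and the functional $\Wh(E(\cdot,s))$ on $I^{K'}$ are bounded,
and none of them depends on $l$. Hence \eqref{contour} is
$O((\varrho+\eps)^l)$. (For $M=G$ there is no contour to move, and the
bound is immediate.) As $\eps$ is arbitrary, the proposition follows.
\qed

\sssec{End of the proof of Theorem~\ref{kuz}.}
Choose $\Lambda$ adapted to $h_1*f*h_2$. Under (R),
Proposition~\ref{temp} applies to every $h$. Together with
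Lemma~\ref{basic} it gives
$$|\Ku(h_1*f*h_2)|\le\|f\|_\red\,\|P_{h_2^*}\|\,\|P_{h_1}\|
\le C_0^2\,\|h_1\|_2\,\|f\|_\red\,\|h_2\|_2.\qed$$

\section{Local test functions}\label{local}

{}From now on $F=\Fq(t)$. We take $\psi=\prod\psi_v$, where
$\psi_v(y)=e_0(\operatorname{tr}\operatorname{Res}_v y\,dt)$. For
finite $v$ the largest fractional ideal on which $\psi_v$ is trivial is
$\OO_v$, while $\psi_\infty$ is trivial on $t^{-2}\OO_\infty$. The
residue theorem gives $\prod_{v\ne\infty}\psi_v(y)=e(y)$ for $y\in F$.

For $f\in C_c^\infty(G(F_v))$ and $b\in T(F_v)$ put
$$O(b,f)=\int_{U(F_v)}\int_{U(F_v)}f(u\dw bu')\,\chi_v(u)\chi_v(u')\,
du\,du'.$$
The map $(u,u')\mapsto u\dw bu'$ is a closed embedding, so the
integrand has compact support. We use the same notation for products
of places.

\ssec{The finite places}

\sssec{}
Let $v$ be finite. For a dominant coweight $\mu$, let $V_\mu$ be the
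irreducible representation of the complex dual group with highest
weight $\mu$. Let $A_\mu$ be the element of the spherical Hecke algebra
whose Satake transform is the character of $V_\mu$. Tempered
unramified representations have unitary Satake parameters, so
\begin{equation}\label{satake}
\|A_\mu\|_\red=\|A_\mu^\vee\|_\red\le\dim V_\mu.
\end{equation}
The Casselman--Shalika formula \cite{CS} can be stated as follows.

\sssec{\bf Theorem.}\label{cs}
(\cite{FGKV}; \cite[Theorem 1.1.6]{FGV})
{\em Let $a\in T(F_v)$ have dominant valuation $\mu$. For either choice
of sign, the function $g\mapsto\int_{U(F_v)}
A_\mu(ug)\chi_v(u)^{\pm1}du$ is supported on $U(F_v)aK_v$, and its value
at $a$ is $\delta_v(a)^{1/2}$.}

\sssec{\bf Corollary.}\label{finite}
{\em Let $a,a'\in T(F_v)$ have dominant valuations $\mu,\nu$. Then for
all $b\in T(F_v)$}
$$O(b,\one_{aK_va'^{-1}})=\delta_v(aa')^{1/2}\,O(b,A_\mu*A_\nu^\vee).$$

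\sssec{Proof.}
By Fubini's theorem,
$$O(b,f_1*f_2)=\int_{G(F_v)}\Big(\int f_1(u\dw by)\chi_v(u)\,du\Big)
\Big(\int f_2(y^{-1}u')\chi_v(u')\,du'\Big)dy.$$
Apply this to $\one_{aK_va'^{-1}}=\one_{aK_v}*\one_{a'K_v}^\vee$. The
function $g\mapsto\int\one_{aK_v}(ug)\chi_v(u)^{\pm1}du$ has the same
support and the same equivariance as the function in Theorem~\ref{cs}.
Its value at $a$ is $\vol(aU(\OO_v)a^{-1})=\delta_v(a)$. So in the
first inner integral we may replace $\one_{aK_v}$ by
$\delta_v(a)^{1/2}A_\mu$. Using the other sign, in the second we may
replace $\one_{a'K_v}^\vee$ by $\delta_v(a')^{1/2}A_\nu^\vee$. \qed

\ssec{The infinite place}

\sssec{}
For $j\ge1$ let $K_j$ be the kernel of reduction modulo $t^{-j}$ on
$K_0=G(\OO_\infty)$. For $j\ge0$ let $U_j$, $T_j$ and $\bar U_j$ be the
intersections of $K_j$ with $U$, $T$ and the opposite unipotent group.
Then $K_j=\bar U_jT_jU_j$ for $j\ge1$, and $\chi_\infty$ is trivial on
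$U_2$.

\sssec{\bf Proposition.}\label{infinite}
{\em Let $b_0\in T(F_\infty)$ and $k\in\Z_{\ge0}$ satisfy
$|\alpha(b_0)|_\infty\ge q^{-k}$ for all $\alpha>0$. Put $j=k+2$. There
is a $K_j$--bi-invariant function $f_\infty\in C_c^\infty(G(F_\infty))$,
supported in the big cell, such that $O(\cdot,f_\infty)=\one_{b_0T_1}$
and}
$$\|f_\infty\|_\red\ll_{G,q}[K_0:K_j]^2\,\delta_\infty(b_0)^{1/2}
\big(1+\ell(b_0)\big)^d.$$

\sssec{Proof.}
Let $a\in b_0T_1$. By assumption $a^{-1}U_ja\subset U_2$ and $a\bar
U_ja^{-1}\subset\bar U_2$. Since $U_2$ normalizes $K_j$,
$$K_jaK_j\subset\bar U_jT_j\,a\,U_2K_j=\bar U_jT_j\,a\,\bar U_jT_jU_2
\subset\bar U_2\,aT_j\,U_2.$$
The element $\dw$ normalizes $K_j$ and conjugates $\bar U_2$ to $U_2$.
Therefore
$$D:=K_j\,\dw b_0T_1\,K_j\ \subset\ U_2\,\dw b_0T_1\,U_2.$$
It follows that $O(b,\one_D)$ is the volume of $\{(u,u'):u\dw bu'\in
D\}$, and that it vanishes outside $b_0T_1$. As $DT_1=D$ and
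conjugation by $T_1$ preserves $du'$, it is constant on $b_0T_1$.

On the big cell the Haar measure of $G(F_\infty)$ is a constant
multiple of $\delta_\infty(b)\,du\,db\,du'$. So there is $C_1>0$,
depending only on $G$ and $q$, such that
$$f_\infty=C_1\,\delta_\infty(b_0)\,\vol(D)^{-1}\one_D$$
has the required orbital integrals.

The set $K_0b_0K_0$ contains $D$ and is covered by $[K_0:K_j]^2$
two-sided translates of $D$. Hence
$$\vol(D)^{-1}\one_D\le[K_0:K_j]^2\,\vol(K_0b_0K_0)^{-1}\one_{K_0b_0K_0},$$
and the norm estimate follows from Sect.~\ref{notation}(b). \qed

\section{Proof of Theorem~\ref{main}}\label{proofmain}

\ssec{Kloosterman sums as orbital integrals}

\sssec{\bf Lemma.}\label{support}
{\em If $G(A)$ meets $U(F)\dw xU(F)$, then $x=\zeta\check c$ for a
unique $\zeta\in T(\Fq)$ and a unique tuple $c$ of monic polynomials.}

\sssec{Proof.}
Let $v$ be finite, and let $\mu\in X_*(T)$ be the valuation of $x$ at
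$v$. The Kottwitz homomorphism $G(F_v)\to\pi_1(G)$ is trivial on $K_v$
and on $U(F_v)$, so $\mu$ lies in the coroot lattice. For a dominant
character $\xi$ of $T$, the function $u\dw bu'\mapsto\xi(b)$ extends to
a regular function on $G$, namely a matrix coefficient of the Weyl
module of highest weight $\xi$. Thus $\langle\xi,\mu\rangle\ge0$ for
all such $\xi$, and $\mu$ is a sum of simple coroots. These valuations
determine $c$, and $x\check c^{-1}\in T(A)=T(\Fq)$. \qed

\sssec{}
Since $Z$ is a torus, we can fix cocharacters $\varpi_i$ with
$\langle\alpha_i,\varpi_i\rangle=1$ and
$\langle\alpha_{i'},\varpi_i\rangle=0$ for $i'\neq i$. Put
$$\mm=\prod_i\varpi_i(m_i),\qquad\nn=\prod_i\varpi_i(n_i),\qquad
b(x)=(\dw^{-1}\mm\,\dw)\,x\,\nn^{-1}.$$
At a finite place $v$ the valuations $\mu_v,\nu_v$ of $\mm,\nn$ are
dominant, and they vanish if $v\mid N$.

View $\omega$ as a function on $\prod_{v\mid N}G(F_v)$ supported on
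$\prod_{v\mid N}K_v$, and define
$$f_N(g)=\omega(\mm^{-1}g\,\nn),\qquad
f'=\bigotimes_{v\nmid N\infty}A_{\mu_v}*A_{\nu_v}^\vee.$$
Weyl's formula bounds $\dim V_{\mu_v}$ by $(1+\max_iv(m_i))^{\dim U}$.
By \eqref{satake} and the divisor bound,
\begin{equation}\label{divisor}
\|f'\|_\red\ll_{G,q,\eps}\big(|m||n|\big)^\eps.
\end{equation}

\sssec{\bf Lemma.}\label{unfold}
{\em Let $f_\infty\in C_c^\infty(G(F_\infty))$ be supported in the big
cell. Then}
$$\sum_{x\in T(F)}S_\omega(m,n;x)\,O(b(x),f_\infty)=
\delta_\infty(\mm\,\nn)^{1/2}\ \Ku(f_N\otimes f'\otimes f_\infty).$$

\sssec{Proof.}
We use the adelic description of Kloosterman sums, as in \cite{St}. Let
$\Ad_f$ be the ring of finite ad\`eles and $\hat
A=\prod_{v\ne\infty}\OO_v$. Let $\Phi$ be the function on $G(\Ad_f)$
that equals $\omega(g\bmod N)$ on $G(\hat A)$ and zero elsewhere. We
have $U(\hat A)\backslash U(\Ad_f)=U(A)\backslash U(F)$, and likewise
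on the other side. Hence
$$S_\omega(m,n;x)=\int_{U(\Ad_f)^2}\Phi(u\dw xu')\,
\chi(\mm u\mm^{-1})\,\chi(\nn u'\nn^{-1})\,du\,du'.$$
Now
$$\mm\,(u\dw xu')\,\nn^{-1}=(\mm u\mm^{-1})\,\dw\,b(x)\,(\nn u'\nn^{-1}).$$
A change of variables therefore gives
$$S_\omega(m,n;x)=O(b(x),f_N)\prod_{v\nmid N\infty}
\delta_v(\mm\,\nn)^{-1}\,O\big(b(x),\one_{\mm K_v\nn^{-1}}\big).$$
By Corollary~\ref{finite} and the product formula, this equals
$$\delta_\infty(\mm\,\nn)^{1/2}\,O(b(x),f_N\otimes f').$$

On the other hand, only elements $\gamma$ of the big cell contribute to
$\Ku(f_N\otimes f'\otimes f_\infty)$. The group $U(F)\times U(F)$ acts
freely on them, with representatives $\dw b$, $b\in T(F)$. Unfolding
shows that
$$\Ku(f_N\otimes f'\otimes f_\infty)=\sum_{b\in T(F)}
O(b,f_N\otimes f')\,O(b,f_\infty).$$
As $x\mapsto b(x)$ is a bijection of $T(F)$, the lemma follows. \qed

\ssec{The estimate}

\sssec{}\label{bzero}
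Put $b_0=b(\beta(t))$, where $\beta(t)=\prod\alpha_i^\vee(t^{\beta_i})$.
With $\lambda$ as in Sect.~\ref{range}, we have
\begin{equation}\label{sizes}
|\alpha(b_0)|_\infty=q^{\lambda(\alpha)},\qquad
\delta_\infty(\mm\,\nn)^{1/2}\,\delta_\infty(b_0)^{1/2}=q^{|\beta|},
\end{equation}
and
\begin{equation}\label{logs}
(1+\ell(b_0))^d\ll_{G,\eps}\big(q^{|\beta|}|m||n|\big)^\eps.
\end{equation}

Let $f_\infty$ be the function of Proposition~\ref{infinite} for this
$b_0$ and the defect $k$. An element $\zeta\check c$ lies in
$\beta(t)T_1$ if and only if $\zeta=1$ and $\deg c=\beta$. By
Lemmas~\ref{support} and \ref{unfold},
\begin{equation}\label{exact}
\sum_{\deg c=\beta}S_\omega(m,n;\check c)=
\delta_\infty(\mm\,\nn)^{1/2}\ \Ku(f_N\otimes f'\otimes f_\infty).
\end{equation}

\sssec{}
Write $\omega=\omega_1*\omega_2$. Let $K(N)\subset\prod_{v\mid N}K_v$ be
the kernel of reduction modulo $N$, and let $\one'$ be the
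characteristic function of $\prod_{v\nmid N\infty}K_v$. Set
\begin{align*}
h_1&=\omega_1(\mm^{-1}\,\cdot\,)\otimes\one'\otimes e_{K_j},\\
h_2&=\omega_2(\,\cdot\,\nn)\otimes\one'\otimes e_{K_j},\\
f&=e_{K(N)}\otimes f'\otimes f_\infty.
\end{align*}
Then $h_1*f*h_2=f_N\otimes f'\otimes f_\infty$. Since $m$ and $n$ are
prime to $N$, the functions $h_1$ and $h_2$ are supported in $\KK$.
Moreover,
$$\|h_1\|_2\|h_2\|_2=\|\omega_1\|_2\|\omega_2\|_2\,[K_0:K_j],\qquad
\|f\|_\red=\|f'\|_\red\|f_\infty\|_\red.$$

Apply Theorem~\ref{kuz} to \eqref{exact} and take the infimum over the
factorizations of $\omega$. By Proposition~\ref{infinite} and
\eqref{sizes},
$$\sum_{\deg c=\beta}S_\omega(m,n;\check c)\ll_{G,q}
\|\omega\|_*\,[K_0:K_j]^3\,\|f'\|_\red\,(1+\ell(b_0))^d\,q^{|\beta|}.$$
Finally, $[K_0:K_j]\le q^{(k+2)\dim G}$. Together with \eqref{divisor}
and \eqref{logs}, this proves Theorem~\ref{main}. \qed

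\section{The Ramanujan property and the exceptional groups}
\label{ramanujan}

\ssec{Proof of Proposition~\ref{known}}\label{proofknown}

\sssec{\bf Theorem.}\label{ram}
{\em Over a global function field, a globally generic cuspidal
automorphic representation with unitary central character is tempered
at every place, provided that the group is one of the following:}
\begin{enumerate}
\item $GL_n$ \cite[Th\'eor\`eme VI.10]{La};
\item {\em split $SO_{2n+1}$, $Sp_{2n}$ or $SO_{2n}$}
\cite[Theorem 7.1]{Lo1};
\item {\em a split adjoint exceptional group} \cite{OA}.
\end{enumerate}

\sssec{}\label{similitude}
Let $q$ be odd. We first extend the theorem to $H=GSp_{2n}$ and to
$H=GSO_{2n}$, $n\ge2$. Let $H'$ be $Sp_{2n}$ or $SO_{2n}$, respectively,
and let $\sigma$ be a unitary generic cuspidal representation of $H$.

Restriction of functions maps $\sigma$ to the space of cusp forms on
$H'$ and preserves Whittaker integrals. That space is semisimple, so
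the image has an irreducible generic summand $\sigma'$. Thus, for every
$v$, the restriction of $\sigma_v$ to $H'(F_v)$ has the tempered
quotient $\sigma'_v$. The product of $H'(F_v)$ with the center is an
open normal subgroup of finite index in $H(F_v)$. By Clifford theory
the restriction is a finite sum of conjugates of $\sigma'_v$, and hence
$\sigma_v$ is tempered.

\sssec{}
The conclusion of Theorem~\ref{ram} is clear for split tori, and it
passes to direct products of groups. Every Levi subgroup of $GL_n$,
$SO_{2n+1}$, $GSp_{2n}$ or $GSO_{2n}$ is a product of general linear
groups and at most one group of the same series. The proper Levi
subgroups of $G_2$ are the maximal torus and two copies of $GL_2$. This
proves Proposition~\ref{known}. \qed

\ssec{Proof of Theorem~\ref{exc}}

In the rest of the paper $G$ is adjoint and $q$ is odd.

\sssec{\bf Lemma.}\label{iwahori}
{\em Let $(M,\sigma)$ be a generic cuspidal pair over $\Fq(t)$. Suppose
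that at every place the induced representation $I_0$ has a non-zero
vector fixed by an Iwahori subgroup. Then $\sigma$ is tempered at every
place.}

\sssec{Proof.}
We may take the Iwahori subgroups to be the standard ones. By the
Iwasawa and Bruhat decompositions, a non-zero Iwahori-fixed vector at
$v$ is non-zero on some Weyl group representative. Its value there is
a vector of $\sigma_v$ fixed by $T(\OO_v)$. Hence the central character
of $\sigma$ is everywhere unramified.

Since $G$ is adjoint, the center $Z_M$ of $M$ is a split torus. Since
$\operatorname{Pic}{\mathbb P}^1=\Z$, the central character factors
through the degree map $Z_M(\Ad)\to X_*(Z_M)$. The lattice $X_*(Z_M)$
embeds in $\operatorname{Hom}(X^*(M),\Z)$. So the central character
extends to a unitary character of $M(F)\backslash M(\Ad)$ that factors
through the degree.

After twisting by the inverse of this character, $\sigma$ becomes a
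generic cuspidal representation of $M(\Ad)/Z_M(\Ad)=(M/Z_M)(\Ad)$. The
group $M/Z_M$ is a product of adjoint simple groups. Each of these is
exceptional, or is the quotient of $GL_n$, $SO_{2n+1}$, $GSp_{2n}$ or
$GSO_{2n}$ by a split central torus. The lemma now follows from
Theorem~\ref{ram} and Sect.~\ref{similitude}. \qed

\sssec{}
We need an Iwahori version of Proposition~\ref{infinite}. Let $b_0$ be
as in Sect.~\ref{bzero}, and let $y\in T(F_\infty)$ satisfy
$\alpha_i(y)=t^{-2}$ for all $i$. Consider the Iwahori subgroup
$$J=J^+T_0J^-=J^-T_0J^+,\qquad J^+=yU_0y^{-1},\qquad
J^-=y\bar U_1y^{-1}.$$
Let $\alpha$ be a positive root of height $a$. The $\alpha$--component
of $J^+$ consists of the elements of valuation at least $2a$, and the
$(-\alpha)$--component of $J^-$ of those of valuation at least $1-2a$.
In particular, $\chi_\infty$ is trivial on $J^+$.

By assumption $\lambda(\alpha)\ge4a$, and $-w_0$ preserves heights.
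Therefore both $\dw b_0$ and its inverse conjugate $J^-$ into $J^+$. It
follows that
$$D:=J\,\dw b_0\,J=J^+\,\dw b_0T_0\,J^+.$$
Hence $f_\infty=\vol(J^+)^{-2}\one_D$ is supported in the big cell and
satisfies $O(\cdot,f_\infty)=\one_{b_0T_0}$.

The set $y^{-1}Dy$ is contained in $K_0b_0y^2K_0$. We have
$|\alpha(b_0y^2)|_\infty\ge1$ for all $\alpha>0$, so this double coset
has volume $O(\delta_\infty(b_0))$. By Sect.~\ref{notation}(b),
\begin{equation}\label{iwnorm}
\|f_\infty\|_\red\ll_{G,q}\delta_\infty(b_0)^{1/2}(1+\ell(b_0))^d.
\end{equation}

\sssec{}
Put $f=f_N\otimes f'\otimes f_\infty$. By Lemmas~\ref{support} and
\ref{unfold}, the sum in Theorem~\ref{exc} equals
$\delta_\infty(\mm\,\nn)^{1/2}\Ku(f)$.

Let $K$ be the product of $J$, of the standard Iwahori subgroups at the
places dividing $N$, and of the $K_v$ at the other places. It does not
depend on $m$, $n$ or $\beta$. The assumptions on $N$ and $\omega$ show
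that $f_N=\omega$ and $f=e_K*f*e_K$. By Lemma~\ref{iwahori},
Proposition~\ref{temp} applies to $h=e_K$. So Lemma~\ref{basic}(1)
gives
$$|\Ku(f)|\le\|P_{e_K}\|^2\,\|\omega\|_\red\,\|f'\|_\red\,
\|f_\infty\|_\red.$$
Theorem~\ref{exc} now follows from \eqref{divisor}, \eqref{sizes},
\eqref{logs} and \eqref{iwnorm}. \qed

\end{document}
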